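\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Morse index and nullity of the \texorpdfstring{$Y$}{Y}-noids by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matinpour's theorem on the Morse index and nullity of the rotationally symmetric minimal surfaces in $\mathbb R^3$ with one circular triple junction. The second variation, including its junction term, is expressed through a single first-order operator. Because the conormals are balanced, the Darboux partner of this expression has neither a potential nor a junction term. It follows that a surface in the family with $N$ ends has index $N-1$ and nullity $2N-1$. One argument covers every contact angle.
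\end{abstract}

\maketitle

\section{Introduction}
Three sheets of a soap film can meet at equal angles along a curve. Basic complete examples are the $Y$-noids, which consist of three coaxial pieces of catenoids or planes joined along a circle. They form a family $Y_\alpha$, indexed by a contact angle $\alpha\in[0,\pi/3]$. The $Y$-catenoid $Y_0$ has a flat disk as one of its faces and has two ends. It appears in the rigidity theorems of Bernstein--Maggi \cite{BM} and Matinpour \cite{Mat25}. Every other member has three ends, and one end of the pseudo $Y$-catenoid $Y_{\pi/3}$ is planar.

We give a new proof of the following theorem of Matinpour \cite[Theorem 1.1]{Mat24}.

\begin{thm}\label{thm: main}
Let $\alpha\in[0,\pi/3]$, and let $N$ be the number of ends of $Y_\alpha$. Then
\[
\operatorname{Ind}(Y_\alpha)=N-1,\qquad \operatorname{nul}(Y_\alpha)=2N-1.
\]
That is, the index and the nullity are
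\begin{enumerate}
\item[(a)] one and three for the $Y$-catenoid $Y_0$;
\item[(b)] two and five for $0<\alpha<\pi/3$;
\item[(c)] two and five for the pseudo $Y$-catenoid $Y_{\pi/3}$.
\end{enumerate}
\end{thm}

As in \cite{Mat24}, the index refers to compactly supported variations, and the nullity to the bilinear kernel on a weighted energy space.

The only earlier proof known to us is the original one. It adapts the Dirichlet-to-Neumann method of Tran \cite{Tran}. It solves the Jacobi equation in every Fourier mode, finds the Dirichlet index of every face, and adds the indices of a sequence of junction forms. The two contributions to the index jump at $\alpha=\pi/6$, where the splitting fails, and the family is treated in five cases.

We keep the faces coupled throughout. Let $r$ be the distance to the axis and let $(t,\theta)$ be conformal cylindrical coordinates. With $Bu=r^{-1}\partial_t(ru)$, the full second variation is
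\[
Q(u)=\|Bu\|^2+\|u_\theta\|^2-\|u\|^2 .
\]
The admissible radial solutions of $Bu=0$ form a space $\K$ of dimension $N-1$, on which $Q$ is negative definite. Wirtinger's inequality disposes of all nonradial modes at once. A radial function orthogonal to $\K$ can be written as $B^*g$, and $Q(B^*g)$ is a sum of two squares. Besides elementary calculus in Sobolev spaces, the proof needs only the inequalities of Hardy and Wirtinger.

The factorization method is due to Darboux; see Crum \cite{Crum} and Deift \cite{Deift}. Hoppe and Moosavi \cite{HM} apply it to the smooth catenoid with fixed boundary. The square $\|Bu\|^2$ also occurs in \cite{Mat24}, for functions of angular frequency one that vanish on the junction. The duality between traces that sum to zero and traces that agree is familiar from metric graphs; see Fulling--Kuchment--Wilson \cite{FKW} and Post \cite{Post}. What we add is the observation that $\|Bu\|^2$ produces exactly the junction term of $Q$, while the $120^\circ$ condition cancels the junction term of $\|B^*g\|^2$.

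Section \ref{sec: background} recalls the definitions. Section \ref{sec: framework} transfers the problem to three half-cylinders and gives the factorization. Section \ref{sec: count} proves Theorem \ref{thm: main}.

\section{Background and Notation}\label{sec: background}

\subsection{The Family of \texorpdfstring{$Y$}{Y}-Noids}
The index and nullity defined below do not change under dilation, so we take the junction $\Gamma$ to be the unit circle in $\{x_3=0\}$. Let $\mathbf e_\rho=(\cos\theta,\sin\theta,0)$. The faces $\Sigma_1,\Sigma_2,\Sigma_3$ of $Y_\alpha$ are the rotational minimal surfaces whose outward unit conormals along $\Gamma$ are
\[
\eta_i=\cos\alpha_i\,\mathbf e_\rho+\sin\alpha_i\,\mathbf e_3,
\qquad
(\alpha_1,\alpha_2,\alpha_3)=\bigl(\alpha,\ \alpha+\tfrac{2\pi}3,\ \alpha-\tfrac{2\pi}3\bigr).
\]
We parametrize all of them over the half-cylinder $[0,\infty)\times S^1$ by
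\[
X_i(t,\theta)=r_i(t)\,\mathbf e_\rho-t\sin\alpha_i\,\mathbf e_3,
\qquad
r_i(t)=\cosh t-\cos\alpha_i\sinh t .
\]
Indeed, $r_i''=r_i$ and $r_i^2-(r_i')^2=\sin^2\alpha_i$. Hence $X_i$ is harmonic and conformal, with metric $r_i^2(dt^2+d\theta^2)$. Moreover, $r_i(0)=1$ and $\partial_tX_i=-\eta_i$ at $t=0$.

If $\sin\alpha_i\ne0$, the face is catenoidal. If $\alpha_i=\pi$, then $r_i=e^t$ and the face is the planar exterior of $\Gamma$. In both cases $r_i\ge ce^t$ for some $c>0$, and we call the face an \emph{end}. If $\alpha_i=0$, then $r_i=e^{-t}$ and the face is the unit disk, whose center corresponds to $t=\infty$. Thus $N=2$ for $\alpha=0$, and $N=3$ for $0<\alpha\le\pi/3$.

\subsection{Function Spaces and the Index Form}
A normal variation is a triple $u=(u_1,u_2,u_3)$, where $u_i$ is locally $H^1$ on $\Sigma_i$ up to the boundary, subject to the junction condition
\begin{equation}\label{eq: junction}
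u_1+u_2+u_3=0\quad\text{on }\Gamma.
\end{equation}
The index form, computed by Wang \cite{Wang}, is
\[
Q(u)=\sum_{i=1}^3\left[\int_{\Sigma_i}\bigl(|\nabla u_i|^2-|A_i|^2u_i^2\bigr)\,dA
-\int_\Gamma(\mathbf H_\Gamma\cdot\eta_i)\,u_i^2\,ds\right].
\]
Here $A_i$ is the second fundamental form of $\Sigma_i$, and $\mathbf H_\Gamma=-\mathbf e_\rho$ is the curvature vector of $\Gamma$. We write $Q(u,v)$ for the polarization.

The index of $Q$ on a vector space is the supremum of the dimensions of the subspaces on which $Q$ is negative definite. The \emph{Morse index} $\operatorname{Ind}(Y_\alpha)$ is the index on the compactly supported normal variations. Let $\D$ be the space of normal variations with
\[
\sum_{i=1}^3\int_{\Sigma_i}\bigl(|\nabla u_i|^2+\omega u_i^2\bigr)\,dA<\infty,
\qquad
\omega(x)=\frac1{(1+|x|^2)\log^2(2+|x|)} .
\]
This is the space used in \cite{Mat24}, and the weight comes from Chodosh--Maximo \cite{CM}. The \emph{nullity} $\operatorname{nul}(Y_\alpha)$ is the dimension of
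\[
\ker Q=\{u\in\D: Q(u,v)=0\text{ for all }v\in\D\}.
\]

\subsection{Two Classical Inequalities}
We use the following facts from \cite{HLP}. Hardy's inequality says that a locally absolutely continuous function $h$ on $[0,\infty)$ satisfies
\[
\int_0^\infty t^{-2}\bigl(h(t)-h(0)\bigr)^2\,dt\le4\int_0^\infty h'(t)^2\,dt .
\]
Wirtinger's inequality says that $\int h^2\,d\theta\le\int (h')^2\,d\theta$ for $h\in H^1(S^1)$ of mean zero, with equality exactly when $h\in\operatorname{span}\{\cos\theta,\sin\theta\}$.

\section{Variational Framework and Factorization}\label{sec: framework}

\subsection{The Index Form on Half-Cylinders}
From now on we regard a triple as a function of $(t,\theta)$, and call it \emph{radial} if it does not depend on $\theta$. Triples are multiplied componentwise. Inner products use the flat measure:
\[
\ip uv=\sum_{i=1}^3\int_0^\infty\!\!\int_{S^1}u_iv_i\,d\theta\,dt,
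\qquad
\ip uv_\Gamma=\sum_{i=1}^3\int_{S^1}(u_iv_i)(0,\theta)\,d\theta .
\]
The corresponding norms are $\|\cdot\|$ and $\|\cdot\|_\Gamma$.

Put $z_i=r_i'/r_i$ and $z=(z_1,z_2,z_3)$. Then $z_i(0)=-\cos\alpha_i$ and $z_i'=r_i^{-2}\sin^2\alpha_i$, so
\begin{equation}\label{eq: z}
z_i'+z_i^2=1,\qquad 0\le z_i'\le Ce^{-2t},\qquad z_1(0)+z_2(0)+z_3(0)=0 .
\end{equation}
The Gauss curvature of $\Sigma_i$ is $-r_i^{-2}(\log r_i)''$, so $|A_i|^2\,dA=2z_i'\,dt\,d\theta$. Also $\mathbf H_\Gamma\cdot\eta_i=z_i(0)$. By conformal invariance of the Dirichlet energy,
\begin{equation}\label{eq: Q}
Q(u,v)=\ip{u_t}{v_t}+\ip{u_\theta}{v_\theta}-2\ip{z'u}{v}-\ip{zu}{v}_\Gamma .
\end{equation}

The next lemma removes the weight from the problem. Let $\E$ be the space of triples that are locally $H^1$ on $[0,\infty)\times S^1$, satisfy \eqref{eq: junction}, and have finite norm
\[
\|u\|_\E=\|u_t\|+\|u_\theta\|+\|u\|_\Gamma .
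\]
Let $\D_c$ consist of the elements of $\E$ that vanish for large $t$.

\begin{lem}\label{lem: space}
We have $\D=\E$. In the norm $\|\cdot\|_\E$, the form $Q$ is continuous and $\D_c$ is dense. The index of $Q$ on each of $\D_c$ and $\D$ equals $\operatorname{Ind}(Y_\alpha)$.
\end{lem}

\begin{proof}
Let $u\in\E$. Hardy's inequality in $t$ gives
\begin{equation}\label{eq: hardy}
\|(1+t)^{-1}u\|\le2\|u_t\|+\|u\|_\Gamma .
\end{equation}
By \eqref{eq: z}, the form \eqref{eq: Q} is therefore continuous on $\E$. For $R\ge1$, let $\chi_R(t)$ equal $1$ on $[0,R]$, equal $0$ on $[2R,\infty)$, and be linear in between. Then $|\chi_R'|\le3/(1+t)$, so \eqref{eq: hardy} and dominated convergence give $\chi_Ru\to u$ in $\E$.

Conformal invariance gives $\D\subset\E$. Conversely, let $u\in\E$. On an end, $|X_i|\ge r_i\ge ce^t$ implies $\omega\,dA\le C(1+t)^{-2}\,dt\,d\theta$, so $\int\omega u_i^2\,dA<\infty$ by \eqref{eq: hardy}. On the disk, $dA=e^{-2t}\,dt\,d\theta$. The functions $\chi_Ru_i$ vanish near the center, and by \eqref{eq: hardy} they are Cauchy in $H^1$ of the whole disk. Their limit $u_i$ thus lies in that space. Hence $u\in\D$.

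Finally, a negative definite Gram matrix $(Q(u^a,u^b))_{a,b}$ stays negative definite when each $u^a$ is replaced by $\chi_Ru^a$ with $R$ large. So $Q$ has the same index on $\D_c$ and on $\D$. The space of compactly supported normal variations lies between these two.
\end{proof}

\subsection{Factorization}
Let $\mathcal H$ be the space of all triples with $\|u\|+\|u_t\|+\|u_\theta\|<\infty$, with no condition at the junction. Define
\[
Bu=u_t+zu,\qquad B^*u=-u_t+zu .
\]

\begin{lem}\label{lem: factor}
Let $u\in\D\cap\mathcal H$, and let $g\in\mathcal H$ satisfy $g_1=g_2=g_3$ on $\Gamma$. Then
\begin{align}
Q(u)&=\|Bu\|^2+\|u_\theta\|^2-\|u\|^2,\label{eq: B}\\
\|B^*g\|^2&=\|g_t\|^2+\|g\|^2,\label{eq: Bstar}\\
\ip{Bu}{g}&=\ip{u}{B^*g}.\label{eq: adjoint}
\end{align}
\end{lem}

\begin{proof}
For $v\in\mathcal H$, integration by parts gives $2\ip{v_t}{zv}=-\ip{z'v}{v}-\ip{zv}{v}_\Gamma$. Since $z^2=1-z'$, expanding the squares yields
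\begin{align*}
\|Bv\|^2&=\|v_t\|^2+\|v\|^2-2\ip{z'v}{v}-\ip{zv}{v}_\Gamma,\\
\|B^*v\|^2&=\|v_t\|^2+\|v\|^2+\ip{zv}{v}_\Gamma .
\end{align*}
The first line and \eqref{eq: Q} give \eqref{eq: B}. The second gives \eqref{eq: Bstar}, because the traces of $g$ agree and $\sum_iz_i(0)=0$. Lastly, $\ip{Bu}{g}-\ip{u}{B^*g}=-\ip ug_\Gamma$, which vanishes by \eqref{eq: junction}.
\end{proof}

Let $\K$ be the space of radial $k\in\D\cap\mathcal H$ with $Bk=0$. This equation reads $(r_ik_i)'=0$. The function $1/r_i$ and its derivative decay exponentially on an end, whereas $1/r_i=e^t$ on the disk. Thus
\begin{equation}\label{eq: K}
\K=\Bigl\{\Bigl(\frac{c_1}{r_1},\frac{c_2}{r_2},\frac{c_3}{r_3}\Bigr):
\ c_1+c_2+c_3=0,\ \ c_i=0\text{ if $\Sigma_i$ is the disk}\Bigr\},
\end{equation}
and $\dim\K=N-1$.

\section{Morse Index and Nullity of the \texorpdfstring{$Y$}{Y}-Noids}\label{sec: count}
Averaging in $\theta$ preserves $\D=\E$ and $\D_c$. It gives a splitting
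\begin{equation}\label{eq: split}
\D=\D_0\oplus\D_\perp
\end{equation}
into radial triples and triples of angular mean zero. The coefficients of \eqref{eq: Q} do not depend on $\theta$, so the splitting is $Q$-orthogonal.

\subsection{Nonradial Variations}

\begin{prop}\label{prop: nonradial}
The restriction of $Q$ to $\D_\perp$ is nonnegative, and its kernel is $\K\cos\theta\oplus\K\sin\theta$.
\end{prop}

\begin{proof}
Let $w\in\D_\perp$. Wirtinger's inequality gives $\|w\|\le\|w_\theta\|<\infty$. Hence $w\in\mathcal H$, and \eqref{eq: B} gives $Q(w)\ge0$. Equality holds exactly when $w=a(t)\cos\theta+b(t)\sin\theta$ and $Bw=0$, that is, when $a,b\in\K$. By the Cauchy--Schwarz inequality, the kernel of a nonnegative form is its zero set.
\end{proof}

\subsection{The Morse Index}

\begin{prop}\label{prop: index}
If $u\in\D_c$ and $\ip uk=0$ for all $k\in\K$, then $Q(u)\ge0$. Moreover, $\operatorname{Ind}(Y_\alpha)=\dim\K$.
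\end{prop}

\begin{proof}
Let $f\in\D_c$ be the angular mean of $u$. Then $f$ is orthogonal to $\K$, and $Q(u)\ge Q(f)$ by Proposition \ref{prop: nonradial}. In view of \eqref{eq: K}, orthogonality means that $\int_0^\infty f_i/r_i\,dt$ takes the same value $m$ on every end. On all three faces set
\[
g_i(t)=r_i(t)\left(m-\int_0^t\frac{f_i(s)}{r_i(s)}\,ds\right).
\]
Then $B^*g=f$ and $g_1(0)=g_2(0)=g_3(0)=m$. For large $t$, the function $g_i$ is zero on an end and is a multiple of $e^{-t}$ on the disk. Hence $g\in\mathcal H$, and \eqref{eq: Bstar} and \eqref{eq: adjoint} give
\[
\|g_t\|^2+\|g\|^2=\|f\|^2=\ip{Bf}{g}.
\]
Together with \eqref{eq: B}, this yields
\[
Q(f)=\|Bf\|^2-\|f\|^2=\|Bf-g\|^2+\|g_t\|^2\ge0 .
\]

Every subspace of $\D_c$ of dimension greater than $\dim\K$ contains a nonzero element orthogonal to $\K$. So the index on $\D_c$ is at most $\dim\K$. On the other hand, \eqref{eq: B} gives $Q(k)=-\|k\|^2$ for $k\in\K$, so the index on $\D$ is at least $\dim\K$. By Lemma \ref{lem: space}, both indices equal $\operatorname{Ind}(Y_\alpha)$.
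\end{proof}

\subsection{The Nullity}

\begin{prop}\label{prop: radial}
The kernel of the restriction of $Q$ to $\D_0$ is spanned by $z$.
\end{prop}

\begin{proof}
By \eqref{eq: z}, we have $z\in\D_0$ and $z_i''+2z_i'z_i=0$. Suppose that $f\in\D_0$ has the form $f_i=m_iz_i$ with constants $m_i$. Integrating \eqref{eq: Q} by parts and using $z_i'(0)+z_i(0)^2=1$, we find
\begin{equation}\label{eq: flux}
Q(f,v)=-\sum_{i=1}^3m_i\int_{S^1}v_i(0,\theta)\,d\theta
\qquad(v\in\D_c).
\end{equation}
For $f=z$ the right side vanishes by \eqref{eq: junction}. Since $\D_c$ is dense, $z$ is in the kernel.

Conversely, let $f$ be in the kernel. Radial tests supported in the interior of one face give $f_i''+2z_i'f_i=0$. So $f_i$ is smooth, and the Wronskian $z_if_i'-z_i'f_i$ is constant. It belongs to $L^2(0,\infty)$ by \eqref{eq: z} and \eqref{eq: hardy}, and is therefore zero. As $z_i\not\equiv0$, we obtain $f_i=m_iz_i$ for some constants $m_i$. Now \eqref{eq: flux}, for radial $v$ with traces $(1,-1,0)$ and $(1,0,-1)$, gives $m_1=m_2=m_3$.
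\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: index} gives $\operatorname{Ind}(Y_\alpha)=\dim\K=N-1$. Since \eqref{eq: split} is $Q$-orthogonal, Propositions \ref{prop: nonradial} and \ref{prop: radial} give
\[
\ker Q=\mathbb Rz\oplus\K\cos\theta\oplus\K\sin\theta .
\]
This space has dimension $1+2(N-1)=2N-1$. Part (a) is the case $N=2$, and parts (b) and (c) are the case $N=3$.
\end{proof}

\begin{rem}[Translations in the kernel]
The unit normals $\mathbf n_i=r_i^{-1}\sin\alpha_i\,\mathbf e_\rho+z_i\,\mathbf e_3$ sum to zero along $\Gamma$. With this choice, $z$ is the normal component of the vertical translation. The horizontal translations give $k\cos\theta$ and $k\sin\theta$, where $k$ is the element of \eqref{eq: K} with $c_i=\sin\alpha_i$. For $Y_0$ this element spans $\K$. For $\alpha>0$ the third end adds one dimension to $\K$, which accounts for both the second negative direction and the two further null directions.
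\end{rem}

\end{document}
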